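\documentclass[10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\VV{\mathbb{V}}
\newcommand\EE{\mathbb{E}}
\newcommand\kk{\mathbf{k}}
\newcommand\g{\mathfrak{g}}
\newcommand\m{\mathfrak{m}}
\newcommand\ft{\mathfrak{t}}
\newcommand\cR{\mathcal{R}}
\newcommand\bR{\mathbf{R}}
\newcommand\cO{\mathcal{O}}
\newcommand\Ohat{\widehat{\mathcal{O}}}
\newcommand\Xbar{\overline{X}}
\newcommand\Vbar{\overline{\mathcal{V}}}
\newcommand\Ebar{\overline{\mathcal{E}}}
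\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Coker{Coker}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Def{Def}
\DeclareMathOperator\Sym{Sym}
\numberwithin{equation}{section}

\title{Deformations of representations of fundamental groups via matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D07; 14C30}
\keywords{Representation Varieties, Fundamental Groups, Variations of Mixed Hodge Structure, Matrix Coefficients}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Lef\`evre. For a smooth complex variety or a quasi-K\"ahler manifold, the complete local ring of the representation variety at the monodromy of an admissible variation of mixed Hodge structure, unipotent at infinity, has a functorial mixed Hodge structure and a weighted-homogeneous presentation. We show that the matrix entries of any deformation are matrix coefficients of variations. The equation saying that a deformation is a group homomorphism then exhibits each truncation of the ring as the cokernel of a morphism of mixed Hodge structures. No DG Lie algebra and no product on mixed Hodge complexes is needed.
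\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weights and fundamental groups}
Throughout, $X=\Xbar\setminus D$ is the complement of a divisor with simple normal crossings in a connected manifold $\Xbar$, which is either proper algebraic or compact K\"ahler. Thus $X$ is a smooth algebraic variety or a \emph{quasi-K\"ahler} manifold. We fix a point $x\in X$ and a field $\kk\subset\RR$, and we put $\pi:=\pi_1(X,x)$.

It has been known since Morgan \cite{Morgan} that the weights of Deligne's mixed Hodge structures (MHS) \cite{DeligneII} constrain the group $\pi$. One place where these constraints can be seen is in the singularities of the spaces of representations of $\pi$.

\subsection{Deformations of representations}
Let $G$ be a linear algebraic group over $\kk$ with Lie algebra $\g$, and let $\rho:\pi\to G(\kk)$ be a representation. The adjoint action of $\pi$ on $\g$ defines a local system $\ad_\rho$. We write $\Ohat_\rho$ for the complete local ring of the scheme $\Hom(\pi,G)$ at $\rho$, and $\m$ for its maximal ideal. A MHS on $\Ohat_\rho$ is a projective system of MHS's on the quotients $\cO_n:=\Ohat_\rho/\m^{n+1}$ for which the unit and the product are morphisms.

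When $X$ is compact K\"ahler and $\rho$ comes from a polarized variation of Hodge structure, Goldman and Millson \cite{GoldmanMillson} found quadratic equations for $\Ohat_\rho$, and Eyssidieux and Simpson \cite{EyssidieuxSimpson} gave it a MHS. When $X$ is algebraic and $\rho$ has finite image, Kapovich and Millson \cite{KapovichMillson} found weighted-homogeneous equations. Our purpose is to reprove the following general result.

\begin{theorem}[Lef\`evre {\cite[Theorems~1.1, 1.3, 1.4]{Lefevre}}]
\label{theorem:main}
Let $\VV$ be an admissible variation of mixed Hodge structure over $\kk$ on $X$, with unipotent monodromy around $D$ and fiber $V$ at $x$. Let $\rho:\pi\to G(\kk)$ be its monodromy, where $G\subset GL(V)$ is an algebraic subgroup such that $\g$ is a sub-MHS of $\End(V)$.
\begin{enumerate}
\item The ring $\Ohat_\rho$ carries a MHS over $\kk$, functorial in $(X,x)$.
\item Splitting the weight filtration gives an isomorphism, compatible with the gradings by weight,
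\begin{equation}
\label{equation:presentation}
\Ohat_\rho\simeq \kk[[t_1,\dots,t_a,y_1,\dots,y_b]]/(P_1,\dots,P_s).
\end{equation}
Here $(t_i)$ and $(y_i)$ are homogeneous bases of $(\g/\g^\pi)^\vee$ and $H^1(X,\ad_\rho)^\vee$. The $P_j$ are weighted-homogeneous series of order at least $2$ in the $y_i$ alone. Their weights are weights of $H^2(X,\ad_\rho)^\vee$, and $s\leq\dim H^2(X,\ad_\rho)$.
\item If the weights of $H^1(X,\ad_\rho)$ are strictly positive, for instance if $\VV$ is pure, then the $P_j$ are polynomials.
\end{enumerate}
\end{theorem}

The condition on $\g$ is automatic for $G=GL(V)$. It says that $\ad_\rho$ is a sub-variation of $\End(\VV)$, which is also assumed, implicitly, in \cite{Lefevre}. As in that paper, a quasi-K\"ahler manifold comes with its compactification up to modifications along the boundary, and morphisms must extend to such compactifications.

\subsection{Earlier proofs}
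Lef\`evre starts from the Goldman--Millson DG Lie algebra. He gives it the structure of a mixed Hodge complex, which requires Thom--Whitney resolutions and a study of Saito's weight filtration under tensor products. The MHS on $\Ohat_\rho$ is then obtained from the bar construction of an $L_\infty$ mapping cone \cite{LefevreAdv}. The presentation comes from the formality theorem of Cirici--Horel \cite{CiriciHorel} and from homotopy transfer.

For algebraic $X$ and $G=GL_r$, Bakker, Brunebarbe and Tsimerman \cite[\S~4]{BBT} gave a construction without DG Lie algebras. Using mixed Hodge modules, they carry out deformation theory over Artin algebras that themselves have a MHS, and they build the MHS on the ring together with a variation on the universal family. They also treat singular spaces and twistor structures, which we do not.

\subsection{Method}
We work with functions on the group $\pi$. Let $\cR$ be the algebra spanned by the matrix coefficients of all admissible variations that are unipotent at infinity. Part (1) is proved in three steps.
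\begin{enumerate}
\item The algebra $\cR$ is a union of MHS's (Proposition~\ref{proposition:R}).
\item A function $f$ lies in $\cR$ as soon as all the functions $\gamma\mapsto f(\gamma\delta)-f(\gamma)$ do (Proposition~\ref{proposition:differences}). It follows that every deformation $\tilde\rho$ has its entries in $\cR$.
\item The equation $\tilde\rho(\gamma\delta)=\tilde\rho(\gamma)\tilde\rho(\delta)$, for an unknown with entries in $\cR$, is made of morphisms of MHS. So it presents $\cO_n$ as a cokernel of MHS's (formula~\eqref{equation:cokernel}).
\end{enumerate}
The product of functions is strictly commutative and is defined over $\kk$, so no homotopical algebra arises. The three steps use no obstruction theory and no variation on the universal family, and functoriality can be read off from the formula. Parts (2) and (3) follow by eliminating variables from the same equation. The Hodge theory that we quote is listed in \S~\ref{section:reminder}; it involves no cup products.

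\subsection{Sources of the ideas}
The algebra $\cR$ is the coordinate ring of a pro-algebraic completion of $\pi$. Hodge structures on such completions go back to Hain \cite{Hain}, and the Tannakian point of view is developed in \cite{ArapuraPi,DAddezioEsnault,Jacobsen}. Pridham \cite{Pridham} observed, for pure real variations, that they induce Hodge structures on deformation rings.

The closest work to our first two steps is that of D'Addezio and Esnault, and of Jacobsen; for algebraic $X$ these steps are a concrete form of their results. In particular Proposition~\ref{proposition:extension} corresponds to \cite[Lemma~4.3]{DAddezioEsnault}, and the idea of applying it to the identity of $H^1$ is taken from \cite[Theorem~4.4]{DAddezioEsnault}. Their proof uses derived categories of algebraic mixed Hodge modules. We construct the extension by hand, as one does for normal functions \cite{Zucker,SaitoNormal}, and this covers the K\"ahler case as well. Proposition~\ref{proposition:comparison} is modeled on Hain's comparison theorem for relative completions \cite{HainDB}, and the elimination of variables is Kuranishi's method, see \cite{GoldmanMillsonKuranishi}. Our contribution is the direct proofs of these steps and their assembly into a proof of Theorem~\ref{theorem:main}. Our MHS is characterized by a universal property; we do not compare it with the one constructed in \cite{Lefevre}.

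\section{Reminder on admissible variations}
\label{section:reminder}

\subsection{Mixed Hodge structures}
MHS's over $\kk$ form an abelian category with tensor products and duals, and morphisms are strict for $W$ and $F$ \cite{DeligneII}. We often use the following consequence of strictness: \emph{if $a$ is a surjective morphism, $b$ is linear and $b\circ a$ is a morphism, then $b$ is a morphism}. A \emph{Hodge class} of $H$ is an element of $W_0H\cap F^0H_\CC$, or equivalently a morphism $\kk\to H$. An \emph{ind-MHS} is a directed union of MHS's.

The weight filtrations of all MHS's can be split by gradings that are preserved by morphisms and compatible with tensor products and duals. Over $\CC$ this is Deligne's splitting, and such gradings also exist over $\kk$, see \cite[\S~4]{CiriciHorel} or \cite{Ziegler}. We fix one such splitting. It is used only from \S~\ref{subsection:equations} on.

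\subsection{Variations}
\begin{definition}
A \emph{variation} is a variation of mixed Hodge structure $\VV$ over $\kk$ on $X$, with unipotent monodromy around $D$, such that $\VV\otimes_\kk\RR$ is graded-polarizable and admissible.
\end{definition}

Polarizations are required only over $\RR$, so that every MHS defines a constant variation. The fibers at $x$ of $\VV,\EE,\dots$ are written $V,E,\dots$; each is both a MHS and a $\pi$-module. We write $(\Vbar,\nabla)$ for the canonical extension of $\VV\otimes\cO_X$ to $\Xbar$, that is, the one with logarithmic poles and nilpotent residues.

Admissibility is defined by pulling back to punctured disks. By Kashiwara \cite[1.9, 1.11.3, 4.5.2]{Kashiwara}, in the graded-polarizable and unipotent case it is equivalent to the following two conditions.
\begin{itemize}
\item[(A1)] The filtration $F$ extends to $\Vbar$ in such a way that $\Gr_F\Gr^W\Vbar$ is locally free.
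\item[(A2)] Let $\Delta$ be a small disk transverse to $D$ at a smooth point, let $y\in\Delta^*$, and let $T=\exp N$ be the monodromy of $\Delta^*$ on $\VV_y$. Then the \emph{relative monodromy filtration} exists. This is an increasing filtration $M$ of $\VV_y$ with $NM_i\subset M_{i-2}$, inducing on each $\Gr^W_w\VV_y$ the monodromy filtration of $N$ centered at~$w$.
\end{itemize}
Variations form an abelian category, stable under tensor products, duals and pull-backs, and the fiber functor is exact \cite{SteenbrinkZucker,Kashiwara}. Since disks lift to modifications, this category does not change when $\Xbar$ is modified along $D$. In the algebraic case it therefore depends only on $X$.

\begin{theorem}[Deligne, Nori {\cite[1.12]{DeligneFinitude}}]
\label{theorem:semisimple}
The fiber of a pure variation is a semisimple $\pi$-module.
\end{theorem}

\subsection{Cohomology}
\begin{theorem}[Saito \cite{SaitoAdmissible,SaitoMHM}]
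\label{theorem:Saito}
For every variation $\VV$ the groups $H^i(X,\VV)$ carry MHS's over $\kk$, with the following properties.
\begin{enumerate}
\item[(a)] They are functorial in $\VV$, and compatible with long exact sequences, with extension of scalars to $\RR$, and with tensoring by a constant variation. The MHS $H^0(X,\VV)=V^\pi$ is a constant sub-variation of $\VV$.
\item[(b)] If $\VV$ has weights $\geq w$, then $H^i(X,\VV)$ has weights $\geq w+i$.
\item[(c)] The space $F^0H^1(X,\VV_\CC)$ is the image of the first hypercohomology group of the complex
\begin{equation*}
F^0\Vbar\xrightarrow{\ \nabla\ }\Omega^1_{\Xbar}(\log D)\otimes F^{-1}\Vbar
\xrightarrow{\ \nabla\ }\Omega^2_{\Xbar}(\log D)\otimes F^{-2}\Vbar\longrightarrow\cdots
\end{equation*}
\item[(d)] In the notation of \textup{(A2)}, restriction to $H^1(\Delta^*,\VV)=\VV_y/(T-1)\VV_y$ sends $W_0H^1(X,\VV)$ into the image of $M_{-2}$.
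\end{enumerate}
\end{theorem}

See \cite[\S~4]{Arapura} for an exposition; in the K\"ahler case the analytic input is \cite{CKS,KashiwaraKawai}. Let us indicate how our formulation is read off from the construction. The MHS comes from a mixed Hodge complex made of $Rj_*\VV$, where $j:X\hookrightarrow\Xbar$, and of the logarithmic de Rham complex of $\Vbar$. Property (c) is the definition of its Hodge filtration. Its weight filtration $\mathfrak{W}$ is obtained by linear algebra from $W$ and the local monodromies, so it is defined over $\kk$ even if the polarizations are only real. The space $W_0H^1$ is the image of $\mathbb{H}^1(\Xbar,\mathfrak{W}_{-1})$. At a smooth point of $D$, the filtration $\mathfrak{W}$ is that of \cite[\S~4]{SteenbrinkZucker}, for which the local classes of degree one of $\mathfrak{W}_{-1}$ are represented by $NW_{-1}+M_{-2}\cap W_{-2}\subset\VV_y$. Since $N\VV_y=(T-1)\VV_y$, this gives (d).

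\section{Extensions of variations}
\label{section:extensions}

This section contains the only argument in which the divisor $D$ plays a role.

\begin{proposition}
\label{proposition:extension}
Let $\VV$ be a variation. Every Hodge class $\xi\in H^1(X,\VV)$ is the class of an exact sequence of variations $0\to\VV\to\EE\to\kk\to0$.
\end{proposition}

\begin{proof}
\emph{First assume that $\VV$ has weights $\leq-1$.} Let $\EE$ be the extension of local systems over $\kk$ with class $\xi$. Its monodromy around $D$ is unipotent. Put $W_i\EE:=W_i\VV$ for $i<0$ and $W_0\EE:=\EE$.

By Theorem~\ref{theorem:Saito}(c), the class $\xi$ is represented on an open cover $(U_\alpha)$ of $\Xbar$ by a \v{C}ech cocycle $(f_{\alpha\beta})$ of $F^0\Vbar$ and by sections $\omega_\alpha$ of $\Omega^1_{\Xbar}(\log D)\otimes F^{-1}\Vbar$, with $\nabla\omega_\alpha=0$ and $\omega_\beta-\omega_\alpha=\nabla f_{\alpha\beta}$. Glue the bundles $\Vbar|_{U_\alpha}\oplus\cO_{U_\alpha}e_\alpha$ into a bundle $\Ebar$ by $e_\beta=e_\alpha+f_{\alpha\beta}$, and set
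\begin{equation*}
\nabla e_\alpha:=\omega_\alpha,\qquad
F^p\Ebar:=\begin{cases}F^p\Vbar & \text{if } p>0,\\ F^p\Vbar\oplus\cO_{U_\alpha}e_\alpha & \text{if } p\leq0.\end{cases}
\end{equation*}
The connection is flat and logarithmic, has nilpotent residues, and satisfies Griffiths transversality. Its flat sections over $X$ form an extension of $\CC$ by $\VV_\CC$ with class $\xi$. We identify this extension with $\EE_\CC$, so that $\Ebar$ is the canonical extension. The filtration $F$ induces the given filtrations on $\Vbar$ and on $\Gr^W_0\Ebar=\cO_{\Xbar}$. Hence $\EE$ is a variation of mixed Hodge structure, graded-polarizable over $\RR$, and it satisfies (A1).

To check (A2), lift $1$ to $e\in\EE_y$. The restriction of $\xi$ to $\Delta^*$ is represented by $(T-1)e$. By Theorem~\ref{theorem:Saito}(d) we can change $e$ by an element of $\VV_y$ so that $(T-1)e\in M_{-2}\VV_y$. As $N$ is the product of $T-1$ with a polynomial in $T$, we get $Ne\in M_{-2}\VV_y$. So the relative monodromy filtration of $\EE_y$ exists: it is $M_i\VV_y$ for $i<0$ and $M_i\VV_y\oplus\kk e$ for $i\geq0$.

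\emph{Now let $\VV$ be arbitrary.} By Theorem~\ref{theorem:Saito}(b) the cohomology of $\VV/W_0\VV$ has weights $\geq1$, so $W_0H^1(X,W_0\VV)\to W_0H^1(X,\VV)$ is an isomorphism. Since extensions can be pushed out along $W_0\VV\to\VV$, we may assume that $\VV=W_0\VV$. Again by (b), we have an exact sequence of MHS's
\begin{equation*}
H^0(X,\Gr_0^W\VV)\longrightarrow B\longrightarrow W_0H^1(X,\VV)\longrightarrow0,
\qquad B:=W_0H^1(X,W_{-1}\VV).
\end{equation*}
The image $K$ of the first map is pure of weight $0$. Pure real Hodge structures are semisimple, so over $\RR$ there is a retraction $B\to\Gr^W_0B\to K$. Hence $\xi$ lifts to a real Hodge class of $B$. The first case, applied over $\RR$ and followed by a push-out, gives an extension of real variations $0\to\VV_\RR\to\EE_\RR\to\RR\to0$ with class $\xi$. As $\xi$ is defined over $\kk$, so is the underlying extension of local systems. Its weight filtration is then defined over $\kk$ too, because $W_i\EE_\RR=W_i\VV_\RR$ for $i<0$ and $W_0\EE_\RR=\EE_\RR$.
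\end{proof}

\section{Matrix coefficients}
\label{section:coefficients}

\subsection{The algebra of coefficients}
We let $\pi$ act on functions $f:\pi\to\kk$ by $(\delta f)(\gamma):=f(\gamma\delta)$.

\begin{definition}
For a variation $\VV$, let $\cR_V$ be the image of the map
\begin{equation*}
\mu_V:V^\vee\otimes V\longrightarrow\{\text{functions }\pi\to\kk\},\qquad
\mu_V(\lambda\otimes v)(\gamma):=\lambda(\gamma v).
\end{equation*}
Let $\cR$ be the union of the $\cR_V$ over all variations $\VV$.
\end{definition}

The union is directed because $\cR_V+\cR_{V'}=\cR_{V\oplus V'}$. It is an algebra because $\cR_V\cR_{V'}\subset\cR_{V\otimes V'}$ and $\cR_\kk=\kk$. We view $\cR^{\otimes r}\otimes V$ as a space of maps $\pi^r\to V$.

\begin{lemma}
\label{lemma:largest}
Let $\VV$ be a variation and let $S\subset V$ be a sub-MHS. The largest $\pi$-submodule of $V$ contained in $S$ is the fiber of a sub-variation.
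\end{lemma}

\begin{proof}
The sum of the sub-variations with fiber in $S$ has the same property. Dividing by it, we may assume that it is zero, and we must show that $S$ contains no simple $\pi$-submodule of $V$. Put $\mathbb{L}:=\Gr^W\VV$. By Theorem~\ref{theorem:Saito}(a) applied to $\mathbb{L}^\vee\otimes\VV$, the space
\begin{equation*}
Q:=\Hom_\pi(L,V)\cap\Hom(L,S)
\end{equation*}
is a sub-MHS of $\Hom(L,V)$, and the evaluation $Q\otimes\mathbb{L}\to\VV$ is a morphism of variations. Its image has fiber in $S$, so $Q=0$. But by Theorem~\ref{theorem:semisimple} every simple submodule of $V$ is a quotient of $L$, and one contained in $S$ would give a non-zero element of $Q$.
\end{proof}

\begin{proposition}
\label{proposition:R}
Each $\cR_V$ is the fiber of a quotient variation $\bR_V$ of $V^\vee\otimes\VV$, where $V^\vee$ is constant. There is a unique ind-MHS on $\cR$ for which all the $\mu_V$ are morphisms. The following maps are morphisms:
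\begin{enumerate}
\item the unit $\kk\to\cR$ and the product $\cR\otimes\cR\to\cR$;
\item the coproduct $\cR\to\cR\otimes\cR$, which sends $f$ to $(\gamma,\delta)\mapsto f(\gamma\delta)$;
\item for each variation $\VV$, the coaction $V\to\cR\otimes V$, which sends $v$ to $\gamma\mapsto\gamma v$;
\item the pull-back of functions along a morphism $(X',x')\to(X,x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\mu_V$ is equivariant when $\pi$ acts on the second factor only. Its kernel is the largest $\pi$-submodule contained in the kernel of the pairing $V^\vee\otimes V\to\kk$. So Lemma~\ref{lemma:largest} gives the quotient $\bR_V$. The inclusion $V^\vee\otimes\VV\subset(V\oplus V')^\vee\otimes(\VV\oplus\VV')$ makes $\bR_V$ a sub-variation of $\bR_{V\oplus V'}$. The MHS's on the $\cR_V$ are therefore compatible and define an ind-MHS on $\cR$. It is unique by strictness.

The unit is $\mu_\kk$. If $\sum e_i\otimes e_i^\vee\in V\otimes V^\vee$ is the identity, which is a Hodge class, then the coaction is $v\mapsto\sum\mu_V(e_i^\vee\otimes v)\otimes e_i$. The other maps can be tested after composition with the surjections $\mu_V$. The product composed with $\mu_V\otimes\mu_{V'}$ is $\mu_{V\otimes V'}$. The coproduct sends $\mu_V(\lambda\otimes v)$ to $\sum\mu_V(\lambda\otimes e_i)\otimes\mu_V(e_i^\vee\otimes v)$. The pull-back composed with $\mu_V$ is the map $\mu$ of the pulled-back variation.
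\end{proof}

\subsection{A criterion by differences}
\begin{proposition}
\label{proposition:differences}
If a function $f:\pi\to\kk$ satisfies $\delta f-f\in\cR$ for all $\delta\in\pi$, then $f\in\cR$.
\end{proposition}

\begin{proof}
We first show that for any variation $\VV$, every $1$-cocycle $z:\pi\to V$ lies in $\cR\otimes V$. Put $H:=H^1(X,\VV)=H^1(\pi,V)$. The identity of $H$ is a Hodge class of $H^\vee\otimes H=H^1(X,H^\vee\otimes\VV)$. Let $\EE$ be an extension realizing it (Proposition~\ref{proposition:extension}) and lift $1$ to $e\in E$. The cocycle $\zeta(\gamma):=\gamma e-e\in\Hom(H,V)$ has its coordinates in $\cR$, because $\EE$ is a variation. If $z$ has class $h\in H$, then $z(\gamma)=\zeta(\gamma)(h)+\gamma v-v$ for some $v\in V$. So $z\in\cR\otimes V$.

Now take the cocycle $z(\delta):=\delta f-f$. Since $\pi$ is finitely generated, $z$ has values in a single $\cR_V$, which is the fiber of a variation. By the first paragraph, the function $\delta\mapsto z(\delta)(1)=f(\delta)-f(1)$ lies in $\cR$.
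\end{proof}

\subsection{Cochains}
For a variation $\VV$ put $C^r(V):=\cR^{\otimes r}\otimes V$. This is a subcomplex of the usual complex of group cochains, whose first differentials are
\begin{equation*}
dv(\gamma)=\gamma v-v,\qquad dc(\gamma,\delta)=\gamma c(\delta)-c(\gamma\delta)+c(\gamma).
\end{equation*}
Each term of $d$ is a coaction, a coproduct or a unit, so $C^\bullet(V)$ is a complex of ind-MHS's. The next result serves only to identify the weights in the presentation~\eqref{equation:presentation}.

\begin{proposition}
\label{proposition:comparison}
The natural map $H^i(C^\bullet(V))\to H^i(\pi,V)\to H^i(X,\VV)$ is bijective for $i\leq1$ and injective for $i=2$. It is a morphism of ind-MHS's for all $i$.
\end{proposition}

\begin{proof}
The second arrow is always bijective for $i\leq1$ and injective for $i=2$. Since $C^0(V)=V$, the first arrow is bijective for $i=0$ and injective for $i=1$. Let $c:\pi\to V$ be any map with $dc\in C^2(V)$. For fixed $\delta$, the map $\gamma\mapsto c(\gamma\delta)-c(\gamma)=\gamma c(\delta)-dc(\gamma,\delta)$ lies in $\cR\otimes V$. So $c\in C^1(V)$ by Proposition~\ref{proposition:differences}. This gives surjectivity for $i=1$ and injectivity for $i=2$.

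We prove the last claim by induction on $i$, allowing $\VV$ to be a directed union of variations. Both sides commute with such unions, as $X$ has the homotopy type of a finite complex. For $i=0$ both sides are $V^\pi\subset V$. Let $\bR$ be the union of the variations of Proposition~\ref{proposition:R}, and put $\mathbb{I}:=V\otimes\bR$ with $V$ constant. The coaction embeds $\VV$ in $\mathbb{I}$: in finite rank it is the morphism $\VV\to V\otimes V^\vee\otimes\VV\to V\otimes\bR_V$. An element of $C^r(I)$ is a map $\varphi(\gamma_0;\gamma_1,\dots,\gamma_r)$ with values in $V$, and the usual homotopy
\begin{equation*}
(h\varphi)(\gamma_0;\gamma_1,\dots,\gamma_{r-1}):=\varphi(1;\gamma_0,\dots,\gamma_{r-1})
\end{equation*}
satisfies $dh+hd=\mathrm{id}$ for $r\geq 1$. As $C^\bullet$ is an exact functor, the connecting map $H^i(C^\bullet(I/V))\to H^{i+1}(C^\bullet(V))$ is thus a surjective morphism. Its composition with the map to $H^{i+1}(X,\VV)$ equals
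\begin{equation*}
H^i(C^\bullet(I/V))\longrightarrow H^i(X,\mathbb{I}/\VV)\longrightarrow H^{i+1}(X,\VV),
\end{equation*}
which is a morphism by induction and by Theorem~\ref{theorem:Saito}(a). The claim follows in degree $i+1$.
\end{proof}

\section{Application to deformations of representations}
\label{section:application}

In this section $\rho:\pi\to G(\kk)$ is any representation such that $\ad_\rho$ is a variation and the bracket of $\g$ is a morphism of MHS. This holds in Theorem~\ref{theorem:main}, by Lemma~\ref{lemma:largest} applied to the $\pi$-stable sub-MHS $\g\subset\End(V)$. We write $C^r:=C^r(\g)$.

\subsection{The equation of a deformation}
Let $A$ be a local Artin $\kk$-algebra with residue field $\kk$ and maximal ideal $\m_A$. The set $\Def_\rho(A)=\Hom(\Ohat_\rho,A)$ consists of the homomorphisms $\tilde\rho:\pi\to G(A)$ that lift $\rho$. Any map lifting $\rho$ can be written uniquely as $\tilde\rho(\gamma)=\exp(c(\gamma))\rho(\gamma)$ with $c:\pi\to\g\otimes\m_A$. It is a homomorphism if and only if $\Phi(c)=0$, where
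\begin{equation}
\label{equation:Phi}
\Phi(c)(\gamma,\delta):=\bigl(c(\gamma)*\gamma c(\delta)\bigr)-c(\gamma\delta)
\end{equation}
and $u*v=u+v+\frac12[u,v]+\cdots$ is the Baker--Campbell--Hausdorff product. We identify $\tilde\rho$ with $c$.

\begin{lemma}
\label{lemma:deformations}
Every solution of $\Phi(c)=0$ lies in $C^1\otimes\m_A$.
\end{lemma}

\begin{proof}
Suppose that $c$ is congruent modulo $\m_A^n$ to some $c'\in C^1\otimes\m_A$. This is true for $n=1$. Fix $\delta\in\pi$. In
\begin{equation*}
c(\gamma\delta)-c(\gamma)=\gamma c(\delta)+\tfrac12[c(\gamma),\gamma c(\delta)]+\cdots
\end{equation*}
the term $c(\gamma)$ occurs on the right only inside brackets, so modulo $\m_A^{n+1}$ it can be replaced there by $c'(\gamma)$. The right-hand side is then a function of $\gamma$ with coordinates in the algebra $\cR$. By Proposition~\ref{proposition:differences}, the coordinates of $c$ modulo $\m_A^{n+1}$ lie in $\cR$. We conclude by induction on $n$.
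\end{proof}

By Proposition~\ref{proposition:R}, the three linear maps $C^1\to C^2$ that send $c$ to $c(\gamma)$, $\gamma c(\delta)$ and $c(\gamma\delta)$ are morphisms, and so is the pointwise bracket of $C^2$. The product $*$ has rational coefficients. Therefore
\begin{equation}
\label{equation:expansion}
\Phi(c)=\sum_{r\geq1}\Phi_r(c^{\otimes r}),\qquad\Phi_1=d,
\end{equation}
where each $\Phi_r:(C^1)^{\otimes r}\to C^2$ is a morphism of ind-MHS's, extended $A$-linearly.

\subsection{The mixed Hodge structure}
By Lemma~\ref{lemma:deformations}, the universal deformation over $\cO_n$ is an element $u_n\in C^1\otimes\cO_n$. A MHS on an algebra is always required to make the unit and the product morphisms.

\begin{theorem}
\label{theorem:MHS}
There is a unique MHS on the algebra $\cO_n$ for which $u_n$ is a Hodge class. Moreover, let $A$ be a local Artin algebra with a MHS and with $\m_A^{n+1}=0$. If $c\in\Def_\rho(A)$ is a Hodge class of $C^1\otimes A$, then the corresponding map $\cO_n\to A$ is a morphism of MHS.
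\end{theorem}

\begin{proof}
Choose a finite-dimensional sub-MHS $U\subset C^1$ with $u_n\in U\otimes\cO_n$. Choose a finite-dimensional sub-MHS $U'\subset C^2$ containing $\Phi_r(U^{\otimes r})$ for all $r\leq n$. The algebra $S:=\Sym(U^\vee)/\Sym^{>n}(U^\vee)$ has a MHS, and the transposes of $\Phi_1,\dots,\Phi_n$ add up to a morphism $\varphi:U'^\vee\to S$.

Let $A$ be any local Artin algebra with $\m_A^{n+1}=0$. Every deformation over $A$ is an image of $u_n$, so
\begin{equation*}
\Def_\rho(A)=\{c\in U\otimes\m_A\mid\Phi(c)=0\}.
\end{equation*}
An element $c\in U\otimes\m_A$ is the same as a homomorphism $S\to A$. By \eqref{equation:expansion}, we have $\Phi(c)=0$ exactly when this homomorphism kills the image of $\varphi$. Yoneda's lemma gives
\begin{equation}
\label{equation:cokernel}
\cO_n=\Coker\bigl(S\otimes U'^\vee\longrightarrow S,\quad s\otimes\lambda\longmapsto s\,\varphi(\lambda)\bigr).
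\end{equation}
This is the cokernel of a morphism, so it puts a MHS on the algebra $\cO_n$. The element $u_n$ corresponds to the morphism $U^\vee\to S\to\cO_n$, so it is a Hodge class.

If $A$ has a MHS and $c\in\Def_\rho(A)$ is a Hodge class, then the map $U^\vee\to A$ defined by $c$ is a morphism. Hence so is $S\to A$, and hence so is $\cO_n\to A$. Uniqueness follows by taking $A=\cO_n$ with a second MHS and $c=u_n$, since a bijective morphism of MHS is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(1)]
The projection $\cO_{n+1}\to\cO_n$ corresponds to the Hodge class $u_n$, so it is a morphism. We thus have a MHS on $\Ohat_\rho$. Its characterization involves $\Xbar$ only through the category of variations, so it does not depend on the choice of $\Xbar$.

Let $f:(X',x')\to(X,x)$ be a morphism. The composition $\Ohat_{f^*\rho}\to\Ohat_\rho\to\cO_n$ corresponds to the deformation $f^*u_n$ of $f^*\rho$, which is a Hodge class by Proposition~\ref{proposition:R}(4). By Theorem~\ref{theorem:MHS} for $f^*\rho$, the map $\Ohat_{f^*\rho}\to\Ohat_\rho$ is a morphism.
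\end{proof}

\subsection{Equations and weights}
\label{subsection:equations}
The splitting fixed in \S~\ref{section:reminder} grades $C^\bullet$ and $\cO_n$ by weight, and all morphisms have degree zero. By a \emph{series} $E\to E'$ between graded vector spaces we mean a formal sum $\sum_{r\geq1}\Psi_r(v^{\otimes r})$, with $\Psi_r:E^{\otimes r}\to E'$ linear of degree zero. It defines maps $E\otimes\m_A\to E'\otimes\m_A$. For example, $\Phi$ is a series. Series can be composed. A series with bijective linear part has an inverse series, whose terms are found recursively; this does not require finite dimension.

\begin{proof}[Proof of Theorem~\ref{theorem:main}(2) and (3)]
Choose graded decompositions
\begin{equation*}
\g=\g^\pi\oplus\ft,\qquad C^1=d\ft\oplus H\oplus K,\qquad C^2=dK\oplus H'\oplus K',
\end{equation*}
in which $d\ft\oplus H$ and $dK\oplus H'$ are the kernels of $d$. Let $p$ and $q$ be the projections of $C^2$ onto $dK$ and $H'$. By Proposition~\ref{proposition:comparison} we have $H\simeq H^1(X,\ad_\rho)$ and $H'\subset H^2(X,\ad_\rho)$ as graded spaces.

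\emph{Conjugation.} Conjugating $\tilde\rho$ by $\exp(t)$ replaces $c$ by
\begin{equation*}
(t\cdot c)(\gamma):=t*c(\gamma)*(-\gamma t).
\end{equation*}
So $\Phi(t\cdot c)=0$ if and only if $\Phi(c)=0$. The map $(t,c)\mapsto t\cdot c$ is a series $\ft\oplus(H\oplus K)\to C^1$, and its linear part $c-dt$ is bijective. Hence every deformation is uniquely of the form $t\cdot c$, with $t\in\ft\otimes\m_A$, $c\in(H\oplus K)\otimes\m_A$ and $\Phi(c)=0$.

\emph{Elimination of $K$.} The series $H\oplus K\to H\oplus dK$ given by $h+\kappa\mapsto(h,\,p\Phi(h+\kappa))$ has bijective linear part $(h,d\kappa)$. Let $\sigma:H\to H\oplus K$ be the restriction of its inverse to $H$. Then $h\mapsto\sigma(h)$ is a bijection from $H\otimes\m_A$ onto the solutions of $p\Phi(c)=0$ in $(H\oplus K)\otimes\m_A$. Put
\begin{equation*}
P:=q\circ\Phi\circ\sigma:H\longrightarrow H'.
\end{equation*}
This series has no linear term, because $qd=0$.

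\emph{The remaining equations.} Let $c=\sigma(h)$ with $P(h)=0$. We claim that $\psi:=\Phi(c)$ vanishes. Suppose that $\psi\in C^2\otimes\m_A^n$. Modulo $\m_A^{n+1}$ the values of $\psi$ are central. Computing $c(\gamma)*\gamma c(\delta)*\gamma\delta c(\varepsilon)$ in the two possible ways by \eqref{equation:Phi}, we get
\begin{equation*}
\psi(\gamma,\delta)+\psi(\gamma\delta,\varepsilon)\equiv\gamma\psi(\delta,\varepsilon)+\psi(\gamma,\delta\varepsilon)\pmod{\m_A^{n+1}},
\end{equation*}
that is, $d\psi\equiv0$. But $p\psi=q\psi=0$, and $(p,q)$ is injective on $\Ker d$. So $\psi\in C^2\otimes\m_A^{n+1}$, and the claim follows by induction on $n$.

We have shown that $(t,h)\mapsto t\cdot\sigma(h)$ is a bijection, natural in $A$,
\begin{equation*}
\{(t,h)\in(\ft\oplus H)\otimes\m_A\mid P(h)=0\}\xrightarrow{\ \simeq\ }\Def_\rho(A).
\end{equation*}
In homogeneous bases of $\ft^\vee$, $H^\vee$ and $H'^\vee$ this is the presentation~\eqref{equation:presentation}. Since $P$ is a series, each component $P_j$ is homogeneous, with the weight of the corresponding basis vector of $H'^\vee$.

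It remains to see that the grading of $\cO_n$ given by this presentation is the one that splits its weight filtration. The element $u_n$ has degree zero for the first grading because it is given by the series $t\cdot\sigma(h)$. It has degree zero for the second because it is a Hodge class. Its coordinates in a homogeneous basis of $U$ generate $\cO_n$ by \eqref{equation:cokernel}, so the two gradings agree. This proves (2).

If $H^1(X,\ad_\rho)$ has strictly positive weights, there are only finitely many monomials in the $y_i$ of any given weight, so the $P_j$ are polynomials. If $\VV$ is pure, then $\ad_\rho$ is pure of weight $0$, and this hypothesis holds by Theorem~\ref{theorem:Saito}(b). This proves (3).
\end{proof}

\subsection{Consequences}
Two small variants let us recover the classical cases.

\begin{remark}[Complex coefficients]
\label{remark:complex}
Let $G$ be defined over $\CC$. Suppose that $\ad_\rho$ is a complex variation of mixed Hodge structure, with compatible bracket, which is a direct summand of the complexification of a real variation. (A complex variation $\VV$ is a summand of $\VV\oplus\overline{\VV}$.) Take $\kk=\RR$ in \S~\ref{section:coefficients} and replace $\cR$ by $\cR\otimes_\RR\CC$. Proposition~\ref{proposition:differences} still holds, by taking real and imaginary parts. The statements on the coaction and on cohomology pass to direct summands. The proofs of the present section then apply unchanged, with complex MHS's.
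\end{remark}

\begin{remark}[Finite covers]
\label{remark:covers}
Let $f:X'\to X$ be a finite Galois cover with group $\Gamma$. Compactify $X'$ by normalizing $\Xbar$ in it and resolving equivariantly. The construction of the MHS and of the presentation remains valid if ``variation'' means a variation of mixed Hodge structure on $X$ whose pull-back is a variation on $X'$. Indeed, Theorem~\ref{theorem:semisimple} and Theorem~\ref{theorem:Saito}(a),(b) descend to $X$, with $H^i(X,\VV)=H^i(X',f^*\VV)^\Gamma$. Properties (c) and (d) were used only for Proposition~\ref{proposition:extension}, which also descends. If $\EE'$ realizes $f^*\xi$, then $f^*f_*\EE'=\bigoplus_{g\in\Gamma}g^*\EE'$ is a variation. Pulling back $f_*\EE'$ along $\kk\to f_*\kk$ and pushing it out along $|\Gamma|^{-1}\mathrm{tr}:f_*f^*\VV\to\VV$ gives an extension with class $\xi$.
\end{remark}

In the list below we follow the custom of changing the signs of the weights of generators and relations. The variables $t_i$ occur in no relation.
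\begin{enumerate}
\item Let $X$ be compact K\"ahler and let $\ad_\rho$ be pure of weight $0$, real or complex. Then $H^i(X,\ad_\rho)$ is pure of weight $i$ \cite[\S~2]{Zucker}. The $y_i$ have weight $1$ and the $P_j$ have weight $2$, so the $P_j$ are quadratic forms. We recover the quadraticity theorem of Goldman--Millson and the existence of a MHS proved by Eyssidieux--Simpson.
\item Let $\rho$ have finite image. Give $\ad_\rho$ the Hodge type $(0,0)$, and apply Remark~\ref{remark:covers} to the cover $X'$ defined by $\Ker\rho$. Then $H^i(X,\ad_\rho)\subset H^i(X',\kk)\otimes\g$ has weights between $i$ and $2i$. The $y_i$ have weights $1,2$ and the $P_j$ have weights $2,3,4$. This is the theorem of Kapovich--Millson.
\end{enumerate}

\end{document}
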